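\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Int}{int}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Local structure of homogeneous ANR continua]
{A short proof of the local cohomological structure theorem for homogeneous ANR continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Valov proved that in a homogeneous metric $ANR$ continuum $X$ with $\dim_GX=n\geq 2$, where $G$ is a countable principal ideal domain, each point has arbitrarily small neighborhoods whose closures and boundaries share the main cohomological features of $\mathbb B^n$ and $\mathbb S^{n-1}$. We give a short proof of this theorem. It rests on one direct consequence of Effros' theorem: if $U\subset X$ is open and connected, then $H^n(X,X\setminus V;G)\to H^n(X,X\setminus U;G)$ is onto for every non-empty open $V\subset U$. The countability of $G$ is not needed.
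\end{abstract}
\maketitle

\section{Introduction}

Ever since the work of Bing and Borsuk \cite{bb}, a basic question about homogeneous $ANR$ compacta has been how closely they resemble manifolds. Valov \cite[Theorem 1.1]{v2} showed that, as far as cohomology near the top dimension can detect, such a space has a basis of balls bounded by spheres. The aim of this paper is to prove his theorem directly from Effros' theorem and textbook facts.

Throughout, $G$ is an abelian group and $H^k$ stands for \v{C}ech cohomology with coefficients in $G$. Only positive degrees occur, so it does not matter whether the groups are reduced. For a compactum $X$, the equality $\dim_GX=n$ means that $H^n(X,A)\neq 0$ for some closed $A\subset X$, while $H^k(X,A)=0$ for all closed $A\subset X$ and all $k>n$.

Let $A\subset K$ be compacta. An element $\gamma\in H^k(A)$ \emph{extends over} $K$ if it belongs to the image of $H^k(K)\to H^k(A)$. If $\gamma$ extends over each closed set $B$ with $A\subset B\subsetneqq K$ but not over $K$ itself, then $K$ is a \emph{$k$-cohomology membrane spanned on $A$ for $\gamma$}. A compactum $A$ is a \emph{$(k,G)$-bubble} if $H^k(A)\neq 0$ and $H^k(F)=0$ for all closed $F\subsetneqq A$.

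\begin{thm}\label{main}
Suppose $G$ is an abelian group and $X$ is a homogeneous metric $ANR$ continuum with $\dim_GX=n\geq 2$. Then at each $x\in X$ there is a local basis $\mathcal B_x$ of open sets $U$ with the following properties:
\begin{itemize}
\item[(1)] $U=\Int\overline U$, and $X\setminus\bd U$ has exactly two components, $U$ being one of them;
\item[(2)] $H^{n-1}(\overline U)=0$, and for each non-zero $\gamma\in H^{n-1}(\bd U)$ the set $\overline U$ is an $(n-1)$-cohomology membrane spanned on $\bd U$ for $\gamma$;
\item[(3)] $\bd U$ is an $(n-1,G)$-bubble, and the $G$-module $H^{n-1}(\bd U)$ is finitely generated whenever $G$ is a commutative Noetherian ring with unity.
\end{itemize}
\end{thm}

When $G$ is a countable principal ideal domain, this is precisely \cite[Theorem 1.1]{v2}. A version for countable groups and locally compact spaces, without finite generation, was obtained later in \cite{v3}; we consider compact spaces only. Both proofs begin by transferring the Bing--Borsuk theorem on homology membranes \cite[Theorem 8.1]{bb} to cohomology by means of character groups. They then select minimal carriers of cohomology classes in the spheres of a convex metric, apply a theorem of Choi \cite[Theorem 8]{ch} to these carriers, span a membrane on one of them, and move that membrane over the given point. The proof in \cite{v2} also uses Kuz'minov's theorem on local obstructions and a finiteness theorem from sheaf theory.

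None of these steps is needed here. We show that \emph{every} sufficiently small neighborhood satisfying (1) also satisfies (2) and (3), and that this follows from a single surjectivity statement, Proposition \ref{onto}. Neighborhoods satisfying (1) exist for reasons unrelated to cohomology (Lemma \ref{basis}). The membrane property, from which the earlier proofs start, becomes a by-product. For countable $G$ it is \cite[Theorem 1.2]{v2}.

\begin{thm}\label{membrane}
Let $X$ and $G$ be as in Theorem $\ref{main}$, and let $A\subset K$ be closed subsets of $X$. If $K$ is an $(n-1)$-cohomology membrane spanned on $A$ for some element, then $K\setminus A$ is open in $X$.
\end{thm}

Let us indicate the origin of the ideas. The case $U=X$ of Proposition \ref{onto} is equivalent to the vanishing of $H^n$ on proper closed subsets of $X$. This is due to Yokoi \cite{yo} for principal ideal domains and to Valov \cite{v1} in general. The proof in \cite{v1} combines Effros' theorem with the fact that homeomorphisms close to the identity are homotopic to it, and our argument is a relative form of that idea; compare also Bryant \cite{bry}. For small neighborhoods and countable $G$, the surjectivity itself appears in \cite[Theorem 1.2(ii)]{v3}, where it is derived from the membrane property. What we add is a direct proof of it and the observation that it yields the whole theorem. Corollary \ref{fg} uses the standard argument with dominating polyhedra. The counting device in Lemma \ref{basis} is classical (cf.\ Whyburn \cite{wh}) and plays the role that Choi's theorem has in \cite{v2}.

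\section{Preliminary results}

In this section $X$, $G$ and $n$ are as in Theorem \ref{main}, and $d$ denotes a metric on $X$ as well as the corresponding supremum distance between maps. We first list the known facts to be used.

\v{C}ech cohomology of compact pairs is homotopy invariant, has exact sequences of pairs and triples, and agrees with simplicial cohomology on finite polyhedral pairs. It also has the following properties, where all subsets of $X$ are closed \cite[Chapters I, IX, X]{es}.
\begin{itemize}
\item[(C1)] Excision: $H^k(A\cup B,A)\cong H^k(B,A\cap B)$.
\item[(C2)] The Mayer--Vietoris sequence is exact:
$$H^k(X,A)\oplus H^k(X,B)\to H^k(X,A\cap B)\to H^{k+1}(X,A\cup B).$$
\item[(C3)] Continuity: $H^k(X,\bigcap_iA_i)=\varinjlim H^k(X,A_i)$ if $A_1\supset A_2\supset\cdots$.
\end{itemize}
Being a compact $ANR$, the space $X$ is locally contractible. In particular, components of open sets are open and path connected. Moreover, the following holds \cite[Chapter IV]{hu}.
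\begin{itemize}
\item[(A1)] For each $\varepsilon>0$ there is $\delta>0$ such that every map $f\colon X\to X$ with $d(f,\id)<\delta$ is joined to $\id$ by a homotopy $f_t$ with $d(f_t,\id)<\varepsilon$ for all $t$.
\item[(A2)] For each $\delta>0$ there are a finite polyhedron $P$ and maps $\varphi\colon X\to P$, $\psi\colon P\to X$ with $d(\psi\varphi,\id)<\delta$.
\end{itemize}
Effros' theorem \cite{e} (see also \cite{an}) applies to every homogeneous metric compactum and reads as follows.
\begin{itemize}
\item[(E)] For each $\delta>0$ there is $\eta>0$ such that, whenever $d(a,b)<\eta$, some homeomorphism $h$ of $X$ onto itself satisfies $h(b)=a$ and $d(h,\id)<\delta$.
\end{itemize}
Finally, every non-degenerate continuum has a non-cut point \cite[Theorem 6.6]{na}. So, by homogeneity, $X\setminus\{x\}$ is connected for all $x\in X$.

For open sets $V\subset U\subset X$ we write
$$M(U)=H^n(X,X\setminus U)$$
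and denote by $j_{V,U}\colon M(V)\to M(U)$ the homomorphism induced by the inclusion $(X,X\setminus U)\subset(X,X\setminus V)$.

\begin{lem}\label{sum}
If $V$ is the union of a family of open sets $V_i\subset X$, then $M(V)$ is the sum of the images of the homomorphisms $j_{V_i,V}$.
\end{lem}

\begin{proof}
For two sets apply (C2) with $k=n$ to their complements; the last term vanishes since $\dim_GX=n$. Induction gives the lemma for finite families. In general, $V$ is the union of countably many $V_i$, so by (C3) each element of $M(V)$ comes from a finite union of them.
\end{proof}

\begin{lem}\label{small}
Let $N,U\subset X$ be open with $\overline N\subset U$. There is $\delta>0$ such that every map $f\colon X\to X$ with $d(f,\id)<\delta$ sends $X\setminus U$ into $X\setminus\overline N$ and, for each open $N'\subset N$, the map of pairs $f\colon(X,X\setminus U)\to(X,X\setminus N')$ induces $j_{N',U}$.
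\end{lem}

\begin{proof}
Choose $\varepsilon>0$ so that $U$ contains the $\varepsilon$-neighborhood of $\overline N$, and take $\delta$ from (A1). Each $f_t$ sends $X\setminus U$ into $X\setminus\overline N$. Hence $f$ is homotopic to the inclusion as a map of pairs.
\end{proof}

The next proposition is the main step.

\begin{pro}\label{onto}
If $U\subset X$ is open and connected, then $j_{V,U}$ is surjective for every non-empty open set $V\subset U$.
\end{pro}

\begin{proof}
For open $N\subset U$ let $I(N)\subset M(U)$ be the image of $j_{N,U}$. Let $Z$ be the union of all open $N\subset U$ with $I(N)\subset I(V)$. Then $Z$ is open and contains $V$, and $I(Z)\subset I(V)$ by Lemma \ref{sum}. It is enough to show that $Z$ is closed in $U$, for then $Z=U$ and $M(U)=I(Z)\subset I(V)$.

Let $a\in\overline Z\cap U$. Choose an open neighborhood $N$ of $a$ with $\overline N\subset U$, and let $\delta$ be given by Lemma \ref{small}. Since there are points of $Z$ arbitrarily close to $a$, (E) provides a homeomorphism $h$ of $X$ with $d(h,\id)<\delta$ and $a\in h(Z)$. Thus $N'=N\cap h(Z)$ is an open neighborhood of $a$, and $h(X\setminus Z)\subset X\setminus N'$. By Lemma \ref{small}, $j_{N',U}$ is induced by the composition
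$$(X,X\setminus U)\hookrightarrow(X,X\setminus Z)\stackrel{h}{\longrightarrow}(X,X\setminus N').$$
Therefore $I(N')\subset I(Z)\subset I(V)$, and so $a\in N'\subset Z$.
\end{proof}

\begin{cor}\label{ext}
Let $U\subset X$ be open and connected, and let $K\subset X$ be a closed set not containing $U$. Then $H^n(K,K\setminus U)=0$. Consequently, every element of $H^{n-1}(K\setminus U)$ extends over $K$.
\end{cor}

\begin{proof}
Put $A=X\setminus U$. The triple $(X,A\cup K,A)$ gives the exact sequence
$$M(U\setminus K)\to M(U)\to H^n(A\cup K,A)\to H^{n+1}(X,A\cup K)=0.$$
The first arrow is onto by Proposition \ref{onto}, so $H^n(A\cup K,A)=0$. By (C1), this group is isomorphic to $H^n(K,K\setminus U)$. The second assertion follows from the exact sequence of the pair $(K,K\setminus U)$.
\end{proof}

\begin{cor}\label{fg}
If $G$ is a commutative Noetherian ring with unity, then $M(U)$ is a finitely generated $G$-module for every non-empty connected open set $U\subset X$.
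\end{cor}

\begin{proof}
Take a non-empty open $N$ with $\overline N\subset U$, then $\delta$ from Lemma \ref{small}, and then $P,\varphi,\psi$ from (A2). The compact sets $\varphi(X\setminus U)$ and $\psi^{-1}(\overline N)$ are disjoint. Triangulate $P$ so finely that no closed simplex meets both, and let $Q$ be the union of the closed simplices meeting $\varphi(X\setminus U)$. By Lemma \ref{small}, $j_{N,U}$ is induced by the composition
$$(X,X\setminus U)\stackrel{\varphi}{\longrightarrow}(P,Q)\stackrel{\psi}{\longrightarrow}(X,X\setminus N).$$
Since $j_{N,U}$ is onto, $M(U)$ is a quotient of the module $H^n(P,Q)$, which is finitely generated because $G$ is Noetherian.
\end{proof}

Our last lemma involves no cohomology. Its proof works at any non-cut point of a locally connected metric continuum.

\begin{lem}\label{basis}
For every open neighborhood $W\neq X$ of a point $x\in X$ there is an open neighborhood $U$ of $x$ such that $\overline U\subset W$, $U=\Int\overline U$, and both $U$ and $X\setminus\overline U$ are connected.
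\end{lem}

\begin{proof}
Fix $p\in X\setminus W$. For $0<t<d(x,p)$ let $V_t$ be the component of $p$ in $\{y:d(x,y)>t\}$, and let $U_t$ be the component of $x$ in $X\setminus\overline{V_t}$. These are disjoint open sets, so $\overline{U_t}\cap V_t=\varnothing$. Since closures of connected sets are connected, for $s<t$ we obtain first $\overline{V_t}\subset V_s$ and then $\overline{U_s}\subset U_t$. Each point of the connected open set $X\setminus\{x\}$ is joined to $p$ by a path avoiding $x$, and hence lies in some $V_t$. By compactness, there is $r\in(0,d(x,p))$ with $X\setminus W\subset V_r$. Thus $\overline{U_t}\subset W$ for all $t<r$.

The set $X\setminus U_t$ is connected. Indeed, it is the union of the continuum $\overline{V_t}$ and the components $C\neq U_t$ of $X\setminus\overline{V_t}$. Each such $C$ has a limit point in $\overline{V_t}$, as otherwise it would be both open and closed in $X$.

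Let $R_t$ be the union of those components of $X\setminus\overline{U_t}$ which do not contain $p$. If $s<t$, then $X\setminus U_t$ is a connected subset of $X\setminus\overline{U_s}$ containing $p$. So it misses $R_s$, whereas it contains $R_t$. Hence the open sets $R_t$, $0<t<r$, are pairwise disjoint. As $X$ is separable, $R_t=\varnothing$ for some $t<r$, which means that $X\setminus\overline{U_t}$ is connected. For this $t$ put $U=\Int\overline{U_t}$. Since $U_t\subset U\subset\overline{U_t}$, the set $U$ is connected and $\overline U=\overline{U_t}$. So $U$ is as required.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

\begin{proof}[Proof of Theorem $\ref{main}$]
Because $\dim_GX=n$, there is an open set $O$ with $M(O)\neq 0$. Applying Lemma \ref{sum} to its components, we may assume that $O$ is connected, and by homogeneity we may assume that $x\in O$. Choose a closed neighborhood $B\neq X$ of $x$ and an open neighborhood $W\subset O\cap B$ of $x$ which is contractible in $B$.

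Let $\mathcal B_x$ consist of all open neighborhoods $U$ of $x$ such that $\overline U\subset W$, $U=\Int\overline U$, and both $U$ and $X\setminus\overline U$ are connected. By Lemma \ref{basis}, this is a local basis at $x$. Fix $U\in\mathcal B_x$. Condition (1) holds, since $X\setminus\bd U$ is the union of the disjoint non-empty connected open sets $U$ and $X\setminus\overline U$.

\smallskip
\textit{Claim $1$. If $F\subset W$ is compact and $X\setminus F$ is connected, then $H^{n-1}(F)=0$.}

\smallskip
The set $X\setminus F$ is not contained in $B$, so $H^{n-1}(B)\to H^{n-1}(F)$ is onto by Corollary \ref{ext}. This homomorphism is also zero, because $F$ is contractible in $B$ and $n-1\geq 1$.

\smallskip
\textit{Claim $2$. The set $U$ satisfies condition $(2)$.}

\smallskip
Claim 1 gives $H^{n-1}(\overline U)=0$. Hence no non-zero $\gamma\in H^{n-1}(\bd U)$ extends over $\overline U$. If $K$ is closed and $\bd U\subset K\subsetneqq\overline U$, then $K$ does not contain $U$ and $K\setminus U=\bd U$. So $\gamma$ extends over $K$ by Corollary \ref{ext}.

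\smallskip
\textit{Claim $3$. The set $U$ satisfies condition $(3)$.}

\smallskip
Corollary \ref{ext}, applied to the connected open set $X$ and the closed set $\overline U$, shows that $H^n(\overline U)=0$. Since $H^{n-1}(\overline U)=0$ as well, the exact sequence of the pair $(\overline U,\bd U)$ and (C1) give
$$H^{n-1}(\bd U)\cong H^n(\overline U,\bd U)\cong M(U).$$
By Proposition \ref{onto}, $M(U)$ maps onto $M(O)\neq 0$, so $H^{n-1}(\bd U)\neq 0$. If $G$ is a commutative Noetherian ring with unity, the above isomorphisms are $G$-linear, and $H^{n-1}(\bd U)$ is finitely generated by Corollary \ref{fg}.

It remains to consider a closed set $F\subsetneqq\bd U$. We have
$$X\setminus F=(\overline U\setminus F)\cup\big((X\setminus U)\setminus F\big).$$
The connected set $U$ is dense in the first term. Because $U=\Int\overline U$, the connected set $X\setminus\overline U$ is dense in the second one. So both terms are connected, and both contain the non-empty set $(\bd U)\setminus F$. Therefore $X\setminus F$ is connected, and $H^{n-1}(F)=0$ by Claim 1. Thus $\bd U$ is an $(n-1,G)$-bubble.
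\end{proof}

\begin{proof}[Proof of Theorem $\ref{membrane}$]
Let $K$ be a membrane for $\gamma\in H^{n-1}(A)$, and let $U$ be a component of $X\setminus A$ meeting $K$. Then $K\setminus U$ is closed and $A\subset K\setminus U\subsetneqq K$, so $\gamma$ extends over $K\setminus U$. If $K$ did not contain $U$, Corollary \ref{ext} would extend $\gamma$ further over $K$, which is impossible. Hence $K\setminus A$ is a union of components of $X\setminus A$, and these are open in $X$.
\end{proof}

\end{document}
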